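\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KKK}{\mathfrak K}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ra}{\rightarrow}
\newcommand{\card}{\operatorname{Card}}

\title{On the possible growths of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the sequences that count the elements of word length at
most $n$ in an infinite conjugacy class of a finitely generated group. This
answers a question of Parkkonen and Paulin. Every computable sequence of this
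kind occurs, term by term, in a finitely presented group. More generally, we
characterise the conjugacy classes of finitely presented groups as
permutation sets with a length function. As an application, we obtain one
closed $4$-manifold on which Huber's orbital counting functions take every
computable growth type that the word metric allows.
\end{abstract}

\section{Introduction}

Let $\Ga$ be a group acting properly by isometries on a metric space with
base point $x_0$, and let $\KKK$ be an infinite conjugacy class of $\Ga$. The
{\it orbital counting problem in $\KKK$} asks for the behaviour of
$$
N_{\KKK,\,x_0}(t)=\card\{\ga\in\KKK\;:\;d(x_0,\ga x_0)\leq t\}\;.
$$
Huber \cite{Huber} solved it for cocompact Fuchsian groups. Parkkonen and
Paulin \cite{PP} extended his work in negative curvature, and showed that for
a closed negatively curved manifold the exponential growth rate is always half
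the entropy. They then asked \cite[\S 1, \S 2]{PP} which growths are possible
for
$$
N_{\KKK,\,S}(n)=\card\{\ga\in\KKK\;:\;\|\ga\|_S\leq n\}\;,
$$
where $\Ga$ is any group with a finite generating set $S$, and $\|\cdot\|_S$
is the word length.

The cases computed so far are rigid. The exponential rate is half that of the
group for infinite classes of nonelementary hyperbolic groups \cite{PP}, and
for classes of strongly contracting elements \cite[Theo.~7.1]{ACT}. The growth
is quadratic in Heisenberg groups \cite{PP}, and polynomial of integral degree
in virtually abelian groups \cite{DE}. In this paper, we answer the question
in general. The answer concerns the sequence itself, and not only its growth
type.

We say that $f:\NN\ra\NN$ is {\it admissible} if
\begin{itemize}
\item $f$ is nondecreasing, $f(0)=0$, and $f$ is not identically zero;
\item $f(n+2)>f(n)$ whenever $f(n)>0$;
\item there exists $C$ such that $f(n)\leq C^n$ for every $n$.
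\end{itemize}
We say that $f$ is {\it lower semicomputable} if $\{(n,k):k<f(n)\}$ is
recursively enumerable. Computable sequences have this property.

\begin{theo}\label{theo:main}
(1) A sequence $f$ is equal to $N_{\KKK,\,S}$ for some group $\Ga$, finite
generating set $S$ and infinite conjugacy class $\KKK$ if and only if $f$ is
admissible. The group $\Ga$ may then be chosen solvable, of derived length at
most $4$.

(2) If $f$ is admissible and lower semicomputable, then there exist a
finitely presented group $\Ga$, a finite generating set $S$ and a conjugacy
class $\KKK$ such that
$$
N_{\KKK,\,S}(n)=f(n)\quad\text{for every }n\in\NN\;.
$$
\end{theo}

For example, there is a finitely presented group with a conjugacy class for
which $N_{\KKK,\,S}(n)$ is the $n$-th prime number for all $n\geq1$, and one
for which it is the number of partitions of $n$. In particular, conjugacy
classes of finitely presented groups can have intermediate growth. No bound on
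the time needed to compute $f$ is required.

We write $f\asymp g$ if there exists an integer $c\geq1$ such that $f(n)\leq
g(cn)$ and $g(n)\leq f(cn)$ for all large $n$. The class of $N_{\KKK,\,S}$ for
this relation does not depend on $S$. The next result shows that nothing
remains of the half-entropy law when the curvature assumption is removed.

\begin{coro}\label{coro:universal}
There exists a closed $4$-manifold with the following property. For every
lower semicomputable admissible sequence $f$, its fundamental group contains a
conjugacy class $\KKK$ such that $N_{\KKK,\,S}\asymp f$, and such that
$N_{\KKK,\,x_0}\asymp f$ in the universal cover for every Riemannian metric on
the manifold.
\end{coro}

Since there are only countably many finitely presented groups, Theorem
\ref{theo:main} (2) needs some effectivity assumption. We identify the correct
one in two natural ranges. We say that $h:\NN\ra\NN$ is {\it approximable} if
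there exist $C$ and a computable map $(n,t)\mapsto h(n,t)$ such that, for
every $n\geq1$, the sequence $t\mapsto h(n,t)$ changes value at most $C^n$
times and converges to $h(n)$.

\begin{theo}\label{theo:fp}
(1) Let $f$ be admissible with $\liminf f(n)/n<+\infty$. Then $f=N_{\KKK,\,S}$
for a conjugacy class of some finitely presented group if and only if $f$ is
lower semicomputable.

(2) Let $f(1),f(2),\dots$ be positive integers such that $f(n)/n$ is
nondecreasing and $f(n)\leq C^n$ for some $C$. Then $f\asymp N_{\KKK,\,S}$ for
a conjugacy class of some finitely presented group if and only if $f\asymp h$
for some approximable $h$.
\end{theo}

Outside these ranges, we do not have a necessary and sufficient condition for
finite presentability that is expressed in terms of $f$ alone. We do have one
in terms of the class with its conjugation action and its length function.
This is Theorem \ref{theo:abstract}, from which all the above existence
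statements are deduced.

\medskip
Let us indicate the closest earlier work. Hull and Osin \cite{HO} classified,
up to equivalence, a different invariant: the number of conjugacy classes
meeting a ball. Ol'shanskii \cite{Ol} realised computable length functions on
subgroups of finitely presented groups, up to multiplicative constants; see
also \cite{DO} for the relative growth of subgroups. These results do not
control a conjugacy class, which in general becomes much larger in an
overgroup. Up to equivalence and without finite presentability, examples are
easy to give. The class of a lamp in a permutational wreath product grows like
the underlying Schreier graph, and the growth types of spaces of bounded
geometry are known \cite{GP}. However, such wreath products are rarely
finitely presented \cite{Cor}.

Our main tool, proved in Section \ref{sect:embedding}, is an embedding in a
finitely presented group that keeps a given abelian subgroup normal, without
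enlarging its orbits, and controls word lengths. It combines Ol'shanskii's
undistorted embedding \cite{Ol} with a variation on the rope trick of Higman
\cite{Higman}. For central subgroups, related embeddings are due to Ould
Houcine \cite{OH} and, with metric control, to Osin and Ould Houcine
\cite{OOH}. In Section \ref{sect:lengths}, we build a module in which each
element of an orbit has exactly a prescribed length, and we prove Theorem
\ref{theo:abstract}. Sections \ref{sect:sequences} and \ref{sect:fp} contain
the applications.

\section{Conjugacy classes as weighted sets}
\label{sect:weighted}

Let $D$ be a group with a finite generating set $A$. A {\it weighted $D$-set}
is a nonempty set $X$ with an action of $D$ and a map $\ell:X\ra\NN-\{0\}$
such that, for some constant $C$,
$$
|\ell(ax)-\ell(x)|\leq 2\qquad\text{and}\qquad\card\,\ell^{-1}(n)\leq C^n
$$
for all $a\in A$, $x\in X$ and $n\geq1$.

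A {\it system of names} for $(X,\ell)$ is a subset $W$ of
$(\NN-\{0\})\times\NN$ together with a map $\xi:W\ra X$, subject to two
conditions. We call $n$ the {\it cost} of the name $(n,i)$. We require that,
for some integer $C\geq2$ and all $n$, at most $C^n$ names have cost $n$, and
that
$$
\ell(x)=\min\{n\;:\;\exists\,i,\ (n,i)\in W,\ \xi(n,i)=x\}
$$
for every $x\in X$. Every weighted set has a system of names, since we may
give each point $x$ one name, of cost $\ell(x)$. We say that $(X,\ell)$ is
{\it enumerable} if it has a system of names for which the set of triples
$$
\{(u,w,w')\;:\;u\text{ is a word in }A^{\pm1},\ \ w,w'\in W,\ \
u\,\xi(w)=\xi(w')\}
$$
is recursively enumerable. In that case $W$ is recursively enumerable. We
freely code finite objects by integers.

\begin{prop}\label{prop:necessary}
Let $\KKK\neq\{e\}$ be a conjugacy class of a group $\Ga$ with finite
generating set $S$.

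(1) The pair $(\KKK,\|\cdot\|_S)$ is a weighted $\Ga$-set for the action by
conjugation. If $\KKK$ is infinite, then $N_{\KKK,\,S}$ is admissible.

(2) If $\Ga$ is finitely presented, then this weighted set is enumerable and
$N_{\KKK,\,S}$ is approximable.
\end{prop}

\dem
(1) Conjugation by a generator changes lengths by at most $2$, and there are
at most $(2|S|+1)^n$ words of length at most $n$. Let $\KKK_n$ be the set of
elements of $\KKK$ of length at most $n$. If $\KKK_n=\KKK_{n+2}$ is nonempty,
then it is invariant under conjugation by $S^{\pm1}$. Hence it is equal to
$\KKK$, which is then finite.

(2) Take as names of cost $n$ the words of length $n$ that represent elements
of $\KKK$. Equality and conjugacy of words are recursively enumerable, so the
weighted set is enumerable. At time $t$, consider the words of length at most
$n$ already found to lie in $\KKK$, and count them modulo the equivalence
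relation generated by the equalities already found. This number converges to
$N_{\KKK,\,S}(n)$. It changes only when a word is added or two equivalence
classes merge, hence at most $2(2|S|+1)^n$ times.
\cqfd

\rem
Our examples lie in abelian normal subgroups, and some condition of this kind
is unavoidable. If $\KKK$ generates a nonamenable subgroup, then finitely many
elements $\ga_1,\dots,\ga_k$ of $\KKK$ generate a nonamenable group $H$. The
quotient of $H$ by its centre has exponential growth, and it injects in
$\KKK^k$ by $h\mapsto(h\ga_ih^{-1})_i$. Thus $N_{\KKK,\,S}(n)\asymp 2^n$. In
particular, all nontrivial classes have the same growth type in a group
without nontrivial amenable normal subgroups.

\section{Embedding modules in finitely presented groups}
\label{sect:embedding}

We use the following theorem of Ol'shanskii \cite{Ol}: {\it for every finitely
generated recursively presented group $L$, there exist a finitely presented
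group $P$, an injective morphism $\iota:L\ra P$ and $c>0$ such that
$\|\iota(g)\|\geq c\,\|g\|$ for every $g\in L$}. Here the word lengths are
taken with respect to given finite generating sets. The constant $c$ can be
made arbitrarily large. Indeed, the diagonal embedding of $P$ in $P^k$
multiplies lengths by $k$, when $P^k$ is generated by the generators of its
factors.

Let $F$ be the free group on a finite set $B$, and let $M$ be a $\ZZ F$-module
generated by a finite set $Z$. We say that $M$ is {\it recursively presented}
if the kernel of $(\ZZ F)^Z\ra M$ is recursively enumerable. We write $M$
additively, except when multiplying in a group that contains it. In $M\rtimes
F$, we have $vmv^{-1}=v\cdot m$.

Let $\omega$ be a word in $B^{\pm1}$, of length $|\omega|$, and let $r\in\NN$.
An {\it $(\omega,r)$-term} is an expression $\pm\,vv'\cdot z$, where $z\in Z$,
$v$ is a prefix of $\omega$, and $v'$ is a word in $B^{\pm1}$ of length at
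most $r$.

\begin{theo}\label{theo:embedding}
Assume that $M$ is recursively presented, and let $\Lambda\geq1$. Then
$M\rtimes F$ embeds in a finitely presented group $\Ga$, with a finite
generating set $S\supset B\cup Z$ and a retraction $\rho:\Ga\ra F$, such that
the following assertions hold.

(1) We have $\ga m\ga^{-1}=\rho(\ga)\cdot m$ for all $\ga\in\Ga$ and $m\in M$.

(2) Every $m\in M$ is a sum of $(\omega,r)$-terms, say $\nu$ of them, where
$\omega$ is trivial in $F$ and
$$
\text{either}\quad r=0\ \text{ and }\ |\omega|+\nu\leq\|m\|_S\,,\qquad
\text{or}\quad r\geq1\ \text{ and }\ |\omega|+\Lambda r\leq\|m\|_S\,.
$$
\end{theo}

\dem
Let $\Ga_0=M\rtimes F$, and let $\Phi$ be the free group on $B\sqcup Z$. Let
$\pi:\Phi\ra\Ga_0$ be the natural morphism. Its kernel $R$ is recursively
enumerable. For $u\in\Phi$, let $\bar u\in F$ be obtained by deleting the
letters of $Z^{\pm1}$. Note that $\bar u=e$ if $u\in R$. Let $u\mapsto u^*$ be
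an isomorphism from $\Phi$ to a second copy $\Phi^*$, and let
$$
L=\langle\,\Phi,\Phi^*\;|\;u=u^*\text{ for all }u\in R\,\rangle\;.
$$
This group is recursively presented. We endow it with the generating set
$B\sqcup Z\sqcup B^*\sqcup Z^*$. There are morphisms $\alpha,\beta:L\ra\Ga_0$
defined by
$$
\alpha(u)=\alpha(u^*)=\beta(u^*)=\bar u\;,\qquad \beta(u)=\pi(u)
\qquad(u\in\Phi)\;,
$$
since all four maps are trivial on $R$. They agree modulo $M$. Hence
$d(g)=\beta(g)\alpha(g)^{-1}$ belongs to $M$, and
\begin{equation}\label{eq:cocycle}
d(gg')=d(g)+\alpha(g)\cdot d(g')\;.
\end{equation}
If $g$ is a generator of $L$ or the inverse of one, then $d(g)\in\{0\}\cup\pm
Z$ and $\alpha(g)\in\{e\}\cup B^{\pm1}$. Therefore, for every $g\in L$, the
element $d(g)$ is a sum of elements $\pm\,v'\cdot z$ with $z\in Z$ and
$|v'|\leq\|g\|$.

By Ol'shanskii's theorem, there is an embedding $\iota$ of $L$ in a finitely
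presented group $P$, with finite generating set $S_P$, such that
$\|\iota(g)\|\geq\Lambda\|g\|$. Consider the subgroup
$$
\Delta=\{\iota(g)\,m\,\alpha(g)\;:\;g\in L,\ m\in M\}
$$
of $P\times\Ga_0$. For $h=\iota(g)\,m\,\alpha(g)$, set $\theta(h)=d(g)\,h$. By
\eqref{eq:cocycle}, and since $M$ is abelian, $\theta$ is an automorphism of
$\Delta$. Its inverse is $h\mapsto d(g)^{-1}h$, and it is the identity on $M$.
Let $\Ga$ be the HNN extension
$$
\Ga=\langle\,P\times\Ga_0,\ s\;|\;shs^{-1}=\theta(h)\text{ for all }
h\in\Delta\,\rangle\;,
$$
and let $S=S_P\sqcup B\sqcup Z\sqcup\{s\}$. Since $\theta(h)$ and $h$ agree
modulo $M$, the projections of $P\times\Ga_0$ to $F$ and to $P$ extend to
$\Ga$, with $s\mapsto e$. The first extension is $\rho$. Both $P$ and $s$
centralise $M$, which proves Assertion (1).

\medskip
Let us prove that $\Ga$ is finitely presented. Let $\widetilde\Ga$ be the
group generated by $S$ with the following finitely many relations, all of
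which hold in $\Ga$:
\begin{itemize}
\item a finite set of defining relations of $P$;
\item $S_P$ commutes with $B\cup Z$;
\item $s$ commutes with $\iota(b)\,b$ and with $\iota(b^*)\,b$, for $b\in B$;
\item $s$ commutes with $z$ and with $\iota(z^*)$, and
$s\,\iota(z)\,s^{-1}=\iota(z)\,z$, for $z\in Z$.
\end{itemize}
For every $u\in\Phi$, these relations imply
$$
s\,\iota(u)\,\bar u\,s^{-1}=\iota(u)\,u\qquad\text{and}\qquad
s\,\iota(u^*)\,\bar u\,s^{-1}=\iota(u^*)\,\bar u\;.
$$
If $u\in R$, then $\bar u=e$ and $\iota(u)=\iota(u^*)$ in $P$, so that $u=e$
in $\widetilde\Ga$. Thus all the relations of $P\times\Ga_0$ hold in
$\widetilde\Ga$. For $v\in F$ and $z\in Z$, the element $s$ commutes with $z$
and with $\iota(v^*)\,v$, hence with $vzv^{-1}$. So $s$ centralises $M$ in
$\widetilde\Ga$. The relation $shs^{-1}=\theta(h)$ therefore holds in
$\widetilde\Ga$ when $h\in M$, and when $h=\iota(g)\alpha(g)$ for a generator
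$g$ of $L$. These elements generate $\Delta$, and so $\widetilde\Ga=\Ga$.

\medskip
Finally, take a shortest word in $S^{\pm1}$ representing $m\in M$. Let
$\omega$ be the word formed by its letters in $B^{\pm1}$, which is trivial in
$F$. Let $k$ be the number of its letters in $S_P^{\pm1}$. By Britton's lemma,
as long as the letter $s$ occurs, there is a subword $s^{\pm1}hs^{\mp1}$ in
which $h$ does not involve $s$ and represents an element
$\iota(g)\,m'\,\alpha(g)$ of $\Delta$. Replace this subword by
$d(g)^{\pm1}h$, regarding $d(g)^{\pm1}$ as one new letter, and repeat. These
operations do not modify the letters in $S_P^{\pm1}$ or in $B^{\pm1}$. By
projecting $h$ to $P$, we see that $\Lambda\|g\|\leq\|\iota(g)\|\leq k$ at
every step.

At the end we have a product in $P\times\Ga_0$. It expresses $m$ as the sum of
one element $\pm\,v\cdot z$ for each letter in $Z^{\pm1}$ and one element
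$\pm\,v\cdot d(g)$ for each replacement, where each $v$ is a prefix of
$\omega$. Let $r$ be the largest $\|g\|$ that occurs, with $r=0$ if there is
no replacement. If $r=0$, then all the $d(g)$ vanish, and the first
alternative holds. Otherwise, $m$ is a sum of $(\omega,r)$-terms and
$|\omega|+\Lambda r\leq|\omega|+k\leq\|m\|_S$.
\cqfd

\section{Prescribing lengths in conjugacy classes}
\label{sect:lengths}

The following converse to Proposition \ref{prop:necessary} is our general
realisation result. The action of $D$ is not assumed to be transitive.

\begin{theo}\label{theo:abstract}
Let $(X,\ell)$ be a weighted $D$-set. There exist a group $\Ga$ with a finite
generating set $S$, a surjective morphism $\delta:\Ga\ra D$ and an
identification of $X$ with a subset of $\Ga$, such that
$$
\ga x\ga^{-1}=\delta(\ga)\,x\qquad\text{and}\qquad\|x\|_S=\ell(x)
$$
for all $\ga\in\Ga$ and $x\in X$. In particular, the orbits of $D$ in $X$ are
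conjugacy classes of $\Ga$. Moreover:

(1) if $D$ is metabelian, then $\Ga$ may be chosen solvable of derived length
at most $4$;

(2) if $D$ is recursively presented and $(X,\ell)$ is enumerable, then $\Ga$
may be chosen finitely presented.
\end{theo}

The idea is to attach each name to an edge of an auxiliary graph. A word
produces the named point by running through a loop that contains this edge.
The cost of the name is determined by the length of the shortest such loop.

\medskip
Fix a system of names $(W,\xi)$, with constant $C$. In case (2), choose it as
in the definition of enumerability. Let $q=C^7$ and $U=(\ZZ/q\ZZ)\wr\ZZ$. For
$0\leq i<q$, let $t_i\in U$ be the element that adds $i$ to the current lamp
and then moves one step to the right. The set $T=\{t_0,\dots,t_{q-1}\}$
generates $U$, and we write $|u|$ for the word length. The $q^k$ positive
words of length $k$ represent distinct elements, and these have length exactly
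$k$, as the projection to $\ZZ$ shows.

Let $Y=U\times\{0,1\}\times\{0,\dots,q-1\}$, on which $U$ acts freely by left
multiplication. For $y=(u,\eta,i)$, let $|y|=|u|$ and $\eta(y)=\eta$. Let
$Y_0$ be the finite set of $y\in Y$ with $|y|=0$. Let $J=Y\times\{0,1\}$. We
think of $j=(y,\epsilon)\in J$ as an edge from $y$ to $t_0^\epsilon y$, and we
set
$$
\lambda(j)=|y|+1+|t_0^\epsilon y|\;,\qquad
\kappa(j)=2\lambda(j)+2+\eta(y)\;.
$$
If $y=(u,\eta,i)$ and $u$ is a positive word of length $k$, then
$\kappa(j)=4k+4+2\epsilon+\eta$. Every $n\geq4$ has this form, and it is
obtained from $q^{k+1}\geq C^{4k+7}\geq C^n$ such edges. We may therefore
identify the names of cost $n\geq 4$ with distinct edges $j$ of this kind
satisfying $\kappa(j)=n$. In case (2), we do so effectively, in the order in
which $W$ is enumerated. Let $J'\subset J$ be the set of edges used. It is a
proper subset of $J$.

Let $\widehat X$ be the $D$-set $X\sqcup(D\times(J-J'))$. Define $x_j=\xi(j)$
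if $j\in J'$, and $x_j=(e,j)$ if $j\in J-J'$. Let $M$ be the free abelian
group with basis $\widehat X\sqcup\{\zeta\}\sqcup Y$. Let $F$ be the free
group on $B=A\sqcup T\sqcup\{c_0,c_1\}$. Define $\delta:F\ra D$ and
$\tau:F\ra U$ by
$$
(\delta,\tau)(a)=(a,e)\;,\qquad(\delta,\tau)(t_i)=(e,t_i)\;,\qquad
(\delta,\tau)(c_\epsilon)=(e,t_0^\epsilon)\;.
$$
We let $F$ act on $M$ as follows. It fixes $\zeta$ and acts on $\widehat X$
through $\delta$. For $y\in Y$, we set $b\cdot y=\tau(b)y$ if $b\in A\cup T$,
and
\begin{equation}\label{eq:action}
c_\epsilon\cdot y=t_0^\epsilon y+x_{(y,\epsilon)}+\eta(y)\,\zeta\;.
\end{equation}
Each generator acts by an automorphism. Indeed, it permutes the basis of
$M_1=\ZZ\widehat X\oplus\ZZ\zeta$, and it permutes the basis $Y$ of $M/M_1$.
Let $\overline F$ be the image of $F$ in $\operatorname{Aut}(M)$. The actions
of $D$ on $\widehat X$ and of $U$ on $Y$ are faithful, so $\delta$ and $\tau$
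factor through $\overline F$. Finally, let
$$
Z=Y_0\cup\{\zeta\}\cup\{\xi(n,i)+(n-1)\zeta\;:\;(n,i)\in W,\ n\leq3\}\;.
$$
This set is finite. It generates the module $M$, by \eqref{eq:action} and
because every point of $X$ has a name.

\begin{lemm}\label{lem:upper}
In $M\rtimes F$, every $x\in X$ is represented by a word in $(B\cup Z)^{\pm1}$
of length at most $\ell(x)$.
\end{lemm}

\dem
Take a name of $x$ of cost $n=\ell(x)$. If $n\leq3$, write
$x=(x+(n-1)\zeta)-(n-1)\zeta$. Otherwise, the name is an edge $j=(y,\epsilon)$
with $\kappa(j)=n$. Write $y=u\cdot z$ and $t_0^\epsilon y=u'\cdot z$, where
$z\in Y_0$ and $u,u'$ are shortest words in $T^{\pm1}$. By \eqref{eq:action},
$$
x=c_\epsilon u\cdot z-u'\cdot z-\eta(y)\,\zeta\;.
$$
This gives a word of length $(2|u|+3)+(2|u'|+1)+\eta(y)=\kappa(j)$.
\cqfd

The main point is that there are no shortcuts, even when several edges are
combined and their contributions partly cancel.

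\begin{lemm}\label{lem:lower}
Let $\omega$ be a word in $B^{\pm1}$ that is trivial in $\overline F$. If
$x\in X$ is a sum of $\nu$ $(\omega,r)$-terms, then
$$
\ell(x)\leq|\omega|+4r+\min\{\nu,3\}\;.
$$
\end{lemm}

\dem
For $z\in Y_0$, the component of $v\cdot z$ in $\ZZ Y$ is $\tau(v)z$. The
other elements of $Z$ lie in $M_1$. Since $x$ has no component in $\ZZ Y$, the
terms with $z\in Y_0$ can be grouped in {\it pairs} $v\cdot z-v'\cdot z$ with
$\tau(v)=\tau(v')$. We call the remaining terms {\it single}. Choose a pair or
a single term in which the basis element $x$ has a nonzero coefficient.

Insert in $\omega$ at most two subwords of the form $uu^{-1}$ with $|u|\leq
r$, so that the one or two elements of $F$ involved in the chosen pair or term
become prefixes. We keep the notation $\omega$ for the new word. Its length
$p$ exceeds the original length by at most $4r$, and we have to prove that
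$\ell(x)\leq p+\min\{\nu,3\}$.

Let $p_A$ be the number of letters of $\omega$ in $A^{\pm1}$. If $v$ is a
prefix of $\omega$ and $x'\in X$, then
\begin{equation}\label{eq:move}
\ell(\delta(v)x')\leq\ell(x')+p_A\;.
\end{equation}
Indeed, writing $\omega=vv''$, we have $\delta(v)=\delta(v'')^{-1}$, and one
of the words $v,v''$ has at most $p_A/2$ letters in $A^{\pm1}$.

\medskip
Assume first that we have chosen a single term. It is
$\pm\,v\cdot(x'+(n-1)\zeta)$, where $x=\delta(v)x'$ and $\ell(x')\leq n\leq3$.
By \eqref{eq:move}, we have $\ell(x)\leq p+n$. It remains to see that
$n\leq\nu$ when $\nu\leq2$. In that case all the terms are single. If $\nu=1$,
then $n=1$, since the coefficient of $\zeta$ in $x$ is zero. Suppose that
$\nu=2$ and $n=3$. Then the other term cancels $\pm2\zeta$, so it is
$\mp(x''+2\zeta)$ with $x''\in X$. The coefficients on $\widehat X$ then sum
to $0$ instead of $1$, a contradiction.

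\medskip
Assume now that we have chosen a pair $v\cdot z-v'\cdot z$, and let
$\eta=\eta(z)$. The prefixes of $\omega$ form a closed path in $\overline F$,
which $v$ and $v'$ divide into two arcs. One of these arcs has at most
$(p-p_A)/2$ letters outside $A^{\pm1}$. Denote its vertices by
$v_0,\dots,v_k$, where $\{v_0,v_k\}=\{v,v'\}$ and $v_{i+1}=v_ib_i$ with
$b_i\in B^{\pm1}$. Set
$$
y_i=\tau(v_i)^{-1}\tau(v_0)\,z\in Y\;.
$$
Then $y_0=y_k=z$ and $y_i=\tau(b_i)y_{i+1}$, and we have
\begin{equation}\label{eq:telescope}
v_0\cdot z-v_k\cdot z=\sum_{i=0}^{k-1}\big(v_i\cdot y_i-v_{i+1}\cdot
y_{i+1}\big)\;.
\end{equation}
The $i$-th summand vanishes if $b_i\in(A\cup T)^{\pm1}$. If
$b_i=c_\epsilon^{\pm1}$, then by \eqref{eq:action} it is equal to
$\mp(\delta(v_i)x_j+\eta\zeta)$. Here $j=(y_{i+1},\epsilon)$ if
$b_i=c_\epsilon$, and $j=(y_i,\epsilon)$ if $b_i=c_\epsilon^{-1}$. In both
cases the endpoints of $j$ are $y_i$ and $y_{i+1}$.

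Hence $x=\delta(v_i)x_j$ for one of these indices $i$. In particular $x_j\in
X$, so that $j\in J'$ and $\ell(x_j)\leq\kappa(j)$. The sequence
$|y_0|,\dots,|y_k|$ starts and ends at $0$. It is unchanged by a letter in
$A^{\pm1}$, and it changes by at most $1$ at any other letter. The arc
therefore has at least $|y_i|+1+|y_{i+1}|=\lambda(j)$ letters outside
$A^{\pm1}$. By \eqref{eq:move},
$$
\ell(x)\leq2\lambda(j)+2+\eta+p_A\leq p+2+\eta\;.
$$
This suffices if $\nu\geq3$. If $\nu=2$, then $x$ is equal to the chosen pair.
By \eqref{eq:telescope}, the coefficient of $\zeta$ in this pair is $\eta$
times the sum of its coefficients on $\widehat X$. This sum is $1$, so that
$\eta=0$, and the result follows.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:abstract}. }
First let $\Ga=M\rtimes\overline F$, and let $S$ be the image of $B\cup Z$.
Conjugation on $X$ is given by $\delta$, and $\|x\|_S\leq\ell(x)$ by Lemma
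\ref{lem:upper}. Conversely, consider a word representing $x$, with $\nu$
letters in $Z^{\pm1}$. Deleting them gives a word $\omega$ that is trivial in
$\overline F$, and $x$ is a sum of $\nu$ $(\omega,0)$-terms. Lemma
\ref{lem:lower} gives $\ell(x)\leq|\omega|+\nu$. Hence $\|x\|_S=\ell(x)$.

The kernel of $(\delta,\tau):\overline F\ra D\times U$ acts trivially on $M_1$
and on $M/M_1$, so it is abelian. The group $U$ is metabelian. If $D$ is also
metabelian, then $\overline F$ has derived length at most $3$, and $\Ga$ has
derived length at most $4$. This proves Assertion (1).

Under the assumptions of Assertion (2), the module $M$ is recursively
presented. Indeed, by \eqref{eq:action}, any element of $(\ZZ F)^Z$ can be
rewritten effectively as a combination of $\zeta$, of elements of $Y$, and of
symbols $u\,x_j$. Here $u$ is a word in $A^{\pm1}$, and $j$ is an edge or a
name of cost at most $3$, with $x_j=\xi(j)$ in the latter case. This
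combination vanishes in $M$ if and only if its coefficients on $\zeta$ and on
$Y$ vanish and the symbols cancel in pairs. The first condition is decidable,
since $U$ has solvable word problem. Moreover, $u\,x_j=u'x_{j'}$ holds if and
only if
\begin{itemize}
\item either $j=j'$ and $u=u'$ in $D$,
\item or $j$ and $j'$ are both names and $u\,\xi(j)=u'\xi(j')$.
\end{itemize}
Both alternatives are recursively enumerable.

Let now $\Ga$ and $S$ be given by Theorem \ref{theo:embedding} with
$\Lambda=7$. Conjugation on $X$ is given by $\delta\circ\rho$, and
$\|x\|_S\leq\ell(x)$ by Lemma \ref{lem:upper}. Apply Lemma \ref{lem:lower} to
the expression of $x$ provided by Theorem \ref{theo:embedding} (2). If $r=0$,
we get $\ell(x)\leq|\omega|+\nu\leq\|x\|_S$. If $r\geq1$, we get
$$
\ell(x)\leq|\omega|+4r+3\leq|\omega|+7r\leq\|x\|_S\;.
$$
This completes the proof.
\cqfd

\section{Counting in the prescribed classes}
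\label{sect:sequences}

Let $D_\infty=\langle a,b\;|\;a^2=b^2=e\rangle$ act transitively on $\NN$ as
follows. The element $a$ exchanges $2k$ and $2k+1$. The element $b$ fixes $0$
and exchanges $2k+1$ and $2k+2$.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:main}. }
Admissibility is necessary by Proposition \ref{prop:necessary}. Conversely,
let $f$ be admissible. It is unbounded, so we may define
$$
\ell_f(k)=\min\{n\;:\;f(n)>k\}\geq1\qquad(k\in\NN)\;.
$$
Exactly $f(n)$ integers $k$ satisfy $\ell_f(k)\leq n$. If $n=\ell_f(k)$, then
$f(n+2)>f(n)\geq k+1$, so that
$$
\ell_f(k)\leq\ell_f(k+1)\leq\ell_f(k)+2\;.
$$
Thus $(\NN,\ell_f)$ is a weighted $D_\infty$-set. If $f$ is lower
semicomputable, then it is enumerable, with names $W=\{(n,k):k<f(n)\}$ and
$\xi(n,k)=k$. The group $D_\infty$ is metabelian and finitely presented, so
both assertions follow from Theorem \ref{theo:abstract}.
\cqfd

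\noindent{\bf Proof of Corollary \ref{coro:universal}. }
Let $(g_i)_{i\geq1}$ be an effective enumeration of the lower semicomputable
maps from $\NN$ to $\NN\cup\{+\infty\}$. Set $f_i(0)=0$ and, for $n\geq1$,
$$
f_i(n)=n+\max_{m\leq n}\;\min\{g_i(m),2^m\}\;.
$$
These sequences are strictly increasing, bounded by $3^n$, and lower
semicomputable uniformly in $i$. Let $X=(\NN-\{0\})\times\NN$, with $D_\infty$
acting on the second factor, and let $\ell(i,k)=i+\ell_{f_i}(k)$. Take as
names of cost $n$ the pairs $(i,k)$ with $i<n$ and $k<f_i(n-i)$. There are at
most $3^n$ of them, and $(X,\ell)$ is an enumerable weighted set. Theorem
\ref{theo:abstract} gives a finitely presented group $\Ga$ with conjugacy
classes $\KKK_i$ such that $N_{\KKK_i,\,S}(n)=f_i(n-i)$ for all $n\geq i$.

Let $f$ be admissible and lower semicomputable, with $f(n)\leq C^n$. Choose an
integer $c\geq1$ with $2^c\geq C$, and choose $i$ such that $g_i(n)=f(\lfloor
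n/c\rfloor)$ for all $n$. Then $f_i(n)=n+f(\lfloor n/c\rfloor)$. For large
$n$, admissibility gives
$$
N_{\KKK_i,\,S}(n)\leq n+f(n)\leq f(3n)\;,
$$
and we also have $f(n)\leq f_i(cn)\leq N_{\KKK_i,\,S}((c+1)n)$. Hence
$N_{\KKK_i,\,S}\asymp f$.

Like every finitely presented group, $\Ga$ is the fundamental group of a
closed smooth $4$-manifold. For any Riemannian metric on this manifold, the
orbit map from $\Ga$ to the universal cover is a quasi-isometry. Therefore
$N_{\KKK_i,\,x_0}\asymp N_{\KKK_i,\,S}$.
\cqfd

\section{The constraints of finite presentability}
\label{sect:fp}

We first show that a class with infinitely many narrow passages satisfies a
stronger condition than approximability.

\begin{prop}\label{prop:narrow}
Let $\KKK$ be an infinite conjugacy class of a finitely presented group. If
$$
\liminf_{n\ra+\infty}\;\big(N_{\KKK,\,S}(n+2)-N_{\KKK,\,S}(n)\big)<+\infty\;,
$$
then $N_{\KKK,\,S}$ is lower semicomputable.
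\end{prop}

\dem
The free group $\Phi$ on $S$ acts on $\KKK$ by conjugation. The stabiliser $H$
of a point $\ga_0\in\KKK$ is recursively enumerable. Write it as the union of
a computable increasing sequence of finitely generated subgroups $H_t$.
Membership in $H_t$ is decidable, uniformly in $t$. We regard $\KKK$ and
$\Phi/H_t$ as Schreier graphs, so that $\Phi/H_t\ra\KKK$ is a covering. The
{\it frontier} of a set of vertices consists of those of its elements that
have a neighbour outside it.

With the notation of Proposition \ref{prop:necessary}, the frontier of
$\KKK_{n+2}$ is contained in $\KKK_{n+2}-\KKK_n$. So there is a least integer
$w$ such that every finite subset of $\KKK$ lies in a finite set whose
frontier has at most $w$ elements. Since $\KKK$ is infinite and connected, we
have $w\geq1$. By minimality, there is a finite subset $E$ of $\Phi$ such that
every finite set containing $E\cdot\ga_0$ has a frontier with at least $w$
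elements.

For every finite subset $\KKK'$ of $\KKK$, there are $w$ disjoint simple paths
from $E\cdot\ga_0$ to $\KKK-\KKK'$. Otherwise, by Menger's theorem, some set
$Q$ of fewer than $w$ vertices would meet all the paths between these two
sets. Add to $Q$ the vertices that can be reached from $E\cdot\ga_0$ while
avoiding $Q$. This would give a finite set containing $E\cdot\ga_0$, with
frontier contained in $Q$, which is impossible.

We claim that $u\in\Phi$ does not belong to $H$ if and only if there exist $t$
and a finite subset $\Omega$ of $\Phi/H_t$ such that
\begin{itemize}
\item $u\notin H_t$;
\item $\Omega$ contains $vH_t$ and $vuH_t$ for every $v\in E$;
\item the frontier of $\Omega$ has at most $w$ elements.
\end{itemize}
Assume that $u\notin H$. Take a finite subset of $\KKK$ that contains $(E\cup
Eu)\cdot\ga_0$ and whose frontier has at most $w$ elements, and choose
representatives of its points in $\Phi$. Consider the finitely many
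coincidences in $\KKK$ among these representatives, their neighbours and the
elements of $E\cup Eu$. For $t$ large they all hold in $\Phi/H_t$, and we
obtain $\Omega$.

Conversely, assume that $t$ and $\Omega$ exist and that $u\in H$. Take $w$
disjoint simple paths from $E\cdot\ga_0$ to the complement of the image of
$\Omega$. Such a path starts at $v\cdot\ga_0$ for some $v\in E$, and has two
lifts starting at the distinct vertices $vH_t$ and $vuH_t$. The resulting $2w$
paths are pairwise disjoint. They start in $\Omega$ and end outside $\Omega$,
so each of them meets its frontier. This is impossible, and the claim follows.

By the claim, the complement of $H$ is recursively enumerable, and hence
membership in $H$ is decidable. We can therefore enumerate the elements $u$
with $\|u\ga_0u^{-1}\|_S\leq n$ and count their distinct cosets $uH$. This
approximates $N_{\KKK,\,S}(n)$ from below, uniformly in $n$.
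\cqfd

\rem
Let $f(n)$ be $n$ plus the number of integers in $[1,n]$ that lie outside the
halting set. This sequence is admissible, approximable and at most $2n$. It is
not lower semicomputable, since it would then be computable. So it counts a
conjugacy class in a finitely generated solvable group, but in no finitely
presented group.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:fp}. }
If $\liminf f(n)/n<+\infty$, then $\liminf\,(f(n+2)-f(n))<+\infty$. Assertion
(1) thus follows from Proposition \ref{prop:narrow} and Theorem
\ref{theo:main} (2).

In Assertion (2), necessity is given by Proposition \ref{prop:necessary}.
Conversely, let $h\asymp f$ be approximable. Let $k(n)$ be the largest integer
$k$ such that $k=0$ or $2^km\leq h(m)$ for some $m$ with $1\leq m\leq n$. This
sequence is nondecreasing, and $k(n)\leq C'n$ for some integer $C'$. Define
$k(n,t)$ by the same rule with $h(m,t)$ in place of $h(m)$, truncated at
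$C'n$. For $n\geq1$, set $\mu(n,t)=k(n,t)-k(n-1,t)\geq0$. As $t$ varies, the
tuple $(\mu(1,t),\dots,\mu(n,t))$ changes at most $\sum_{m\leq n}C^m$ times,
where $C$ is now the constant in the approximation of $h$.

We say that $t$ is a {\it change time} for $n$ if $t=0$ or
$\mu(n,t)\neq\mu(n,t-1)$. An integer $p=2^n3^t5^i$ with $n\geq1$ has {\it
level} $n$; note that $n\leq p$. This integer is {\it alive at time $t'$} if
$t$ is the last change time for $n$ in $[0,t']$ and $1\leq i\leq\mu(n,t)$. An
integer {\it survives} if it has this form and is alive at all large times.
The set of integers that do not survive is recursively enumerable. Exactly
$k(n)$ integers of level at most $n$ survive.

Let $V$ be the vector space over $\ZZ/2\ZZ$ with a basis $(e_p)$ indexed by
the surviving integers, and put $e_p=0$ for all other $p\in\NN$. The level
$\operatorname{lev}(v)$ of $v\in V$ is the largest level of an index occurring
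in $v$, with $\operatorname{lev}(0)=0$. The free group on $\{a,b,c\}$ acts
transitively on $X=\NN\times V$ as follows. The generators $a$ and $b$ act on
the first factor as in Section \ref{sect:sequences}, and $c(p,v)=(p,v+e_p)$.
Set
$$
\ell(p,v)=1+\max\{p,\operatorname{lev}(v)\}\;.
$$
The generators $a$ and $b$ change $\ell$ by at most $1$. The generator $c$
preserves $\ell$, because $\operatorname{lev}(e_p)\leq p$. Exactly
$(n+1)2^{k(n)}$ points satisfy $\ell\leq n+1$. Hence $(X,\ell)$ is a weighted
set.

Take as names of cost $n+1$ the pairs $(p,I)$, where $p\leq n$ and $I$ is a
set of integers of level at most $n$ that are all alive at some common time.
Let $\xi(p,I)=(p,\sum_{i\in I}e_i)$. There are at most
$$
(n+1)\Big(1+\sum_{m\leq n}C^m\Big)\,2^{C'n}
$$
such names, and their images are exactly the points with $\ell\leq n+1$. Two
finite sums of symbols $e_i$ are equal in $V$ if and only if no index
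occurring an odd number of times in total survives. This condition is
recursively enumerable, so $(X,\ell)$ is enumerable. By Theorem
\ref{theo:abstract}, some conjugacy class of a finitely presented group
satisfies
$$
N_{\KKK,\,S}(n+1)=(n+1)\,2^{k(n)}\qquad(n\in\NN)\;.
$$

It remains to compare this sequence with $f$. Let $c_1$ be a constant for the
relation $h\asymp f$. By the definition of $k$, we have $h(n)\leq2n\,2^{k(n)}$
for $n\geq1$. Hence, for large $n$,
$$
f(n)\leq h(c_1n)\leq N_{\KKK,\,S}(2c_1n)\;.
$$
On the other hand, $f(n)/n$ is nondecreasing and at least $1$. So there is an
integer $c_2\geq1$ such that $h(m)/m\leq c_2\,f(c_1n)/n$ whenever $1\leq m\leq
n$. Therefore
$$
N_{\KKK,\,S}(n)\leq n\,2^{k(n)}\leq c_2\,f(c_1n)\leq f(c_1c_2n)\;,
$$
which proves that $N_{\KKK,\,S}\asymp f$.
\cqfd

\end{document}
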